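\documentclass[aps,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,physics,hyperref}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Ham}{\hat{\mathcal H}}
\newcommand{\Ex}{\mathbb E}
\newcommand{\bigO}{\mathcal O}
\newcommand{\tO}{\widetilde{\mathcal O}}

\begin{document}

\title{Near-Optimal Measurement Costs by Recycling the Gradient in Adaptive Variational Quantum Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Most of the measurements in ADAPT-VQE are spent reoptimizing the ansatz after each new operator is appended. Recycling the approximate Hessian across iterations shortens these optimizations, but each of them still measures at least one full gradient. Building an ansatz of $L$ operators with gradient threshold $\eta$ therefore takes at least of order $L^3/\eta^2$ shots. In this work, we propose a protocol which recycles the gradient itself. Each gradient entry is measured once, and is then corrected by measurements whose cost is quadratic in the Euclidean distance traveled by the parameters. We prove that the protocol meets the convergence criterion of every iteration in the presence of shot noise. If the energy is strongly convex along the run, all $L$ optimizations together take $\tO(L^2/\eta^2)$ shots. The prefactor is set by the energy gained, the curvature, and a norm of the ansatz generators. For excitation pools, we bound this norm using only the number of electrons and the number of times an operator is repeated. With these quantities fixed, the whole run costs as much as one measurement of the final gradient, up to logarithmic factors. We prove a matching lower bound for algorithms which access the Hamiltonian only through noisy energy evaluations. The same technique removes a factor of $L$ from the leading cost of operator selection. The protocol requires neither ancillas nor deeper circuits. Our results are analytical, and the advantage they establish is asymptotic.
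\end{abstract}

\maketitle

\section{Introduction}

The variational quantum eigensolver (VQE) \cite{Peruzzo} trades circuit depth for repetitions: it looks for a ground state by preparing and measuring many shallow parameterized circuits. ADAPT-VQE \cite{Grimsley} makes these circuits shallower still by growing the ansatz one operator at a time \cite{Tang,Yordanov}. The price is that each addition calls for a measurement of the gradients of an operator pool, followed by a new optimization of all parameters.

Ram\^oa, Santos, Mayhall, Barnes and Economou \cite{Ramoa} identified the repeated optimization as the larger of these two costs. They proposed to pass the approximate inverse Hessian of the BFGS optimizer from each iteration to the next. In their noiseless simulations with the qubit excitation pool, this brought the number of function evaluations down to between 13\% and 36\% of its original value. They left the behavior under noise as an open question. Hessian recycling has since been adopted in leading variants of the algorithm and in recent resource studies \cite{CEO,Hagelueken,CV}. Other works have lowered the cost of operator selection \cite{Anastasiou,Nykanen,Ikhtiarudin}, of a sweep over the parameters \cite{Jager}, or of an individual gradient step \cite{Gu}.

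Better search directions cannot reduce the cost indefinitely. Even if every optimization converged after a single line search, iteration $n$ would still measure $n$ derivatives, each with an error of about $\eta/\sqrt n$ for a gradient threshold $\eta$. This takes of order $n^2/\eta^2$ shots, and hence of order $L^3/\eta^2$ shots over $L$ iterations. Yet the gradient is being measured again and again at nearby points. The $L$ iterations share a limited amount of correlation energy, so most of them can only move the parameters slightly.

In this work, we use this observation to go below the cubic cost. Our protocol keeps its gradient estimates for the whole run and measures only how they change. Under a convexity condition on the visited region, the $L$ optimizations take
\begin{equation}
\tO\!\left((1+\chi)^2\,\frac{\lambda^2L^2}{\eta^2}\right),\qquad \chi=\frac{\Lambda^2\Delta}{\mu},
\label{eq:headline}
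\end{equation}
shots in total. Here $\lambda$ bounds the outcome of a shot, $\Delta$ is the energy gained, $\mu$ is the curvature, and $\Lambda$ is a norm of the generators. For excitation pools, $\Lambda$ is bounded in terms of the number of electrons and of repetitions of an operator, however long the ansatz is. At fixed $\chi$, Eq.~\eqref{eq:headline} improves on Hessian recycling by a factor of $L$ and is optimal for black-box energy measurements, in both cases up to logarithms. No reoptimization is skipped and no threshold is relaxed.

Our construction builds on earlier ideas. Updating a gradient by estimated differences is the basis of recursive variance reduction \cite{SARAH,SPIDER}, and Ref.~\cite{Arjevani} obtains these differences from Hessian-vector products. Arranging noisy increments in a binary tree comes from private counting \cite{Dwork,Chan}. Chen \emph{et al.} \cite{Chen}, who credit Wu \emph{et al.} for dyadic tracking, use such a tree for stochastic gradients and charge its cost to the motion of the iterates. Our tracker has the same structure as theirs. In classical optimization, however, it is assumed that short steps give differences with little noise. Shot noise is independent between circuits, so here this property must be engineered. For a fixed ansatz, past measurements have been reused through recursive averaging \cite{Kahani}, Gaussian processes \cite{Pedrielli}, and cached simultaneous perturbations \cite{Nguyen}. These works do not bound the cost of an adaptive run.

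Combining the tree with ordinary parameter shifts does not give Eq.~\eqref{eq:headline}, because the resulting variance is governed by the 1-norm of the step, which can cost a factor of $L$. We supply two further ingredients. The first is a shift rule governed by the Euclidean norm, which rests on a bound for the ansatz at complex parameter values. The second is a bound on the quadratic variation of the entire ADAPT-VQE trajectory that is independent of $L$. To our knowledge, these ingredients and the resulting cost are new.

Section~\ref{s:background} fixes the setting and derives the cost of remeasuring the gradient. Section~\ref{s:algorithm} presents the protocol. Section~\ref{s:results} states the cost bounds, explains why the trajectory is short, and gives the lower bound. Section~\ref{s:conclusion} discusses limitations. The longer proofs are in the appendices.

\section{Background}
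\label{s:background}

Unlabeled norms are Euclidean norms for vectors and operator norms for matrices. The notation $\tO$ hides powers of the logarithms of $L$, of the pool size, and of the inverse thresholds and failure probability. We write $h=1+\lceil\log_2L\rceil$.

\subsection{ADAPT-VQE}

\subsubsection{Algorithm}

After $n\le L$ iterations, the parameter vector is $x=(\theta_1,\dots,\theta_n)$, and the state and energy are
\begin{equation}
\ket{\psi(x)}=U(x)\ket{\psi_{\rm ref}},\qquad U(x)=e^{\theta_n\hat A_n}\cdots e^{\theta_1\hat A_1},\qquad E_n(x)=\ev{\Ham}{\psi(x)}.
\end{equation}
An iteration evaluates the pool gradients $\ev{[\Ham,\hat A]}{\psi(x)}$ and appends an operator $\hat A$ for which the magnitude is largest. The new parameter starts at zero, and all parameters are optimized until $\|\nabla E_n\|\le\eta$. We call the resulting point $x_n^*$, with $x_0^*=0$. The run ends after $L$ iterations, or earlier if all pool gradients are at most $\tau$ in magnitude. A threshold on their Euclidean norm is accommodated by rescaling $\tau$.

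Appending zeros to $x$ does not change the state, the pool gradients, or the derivatives with respect to existing parameters. We therefore pad vectors with zeros whenever needed, and omit the index of $E_n$ when it does not matter.

\subsubsection{Operator Pool}

We assume that the pool consists of $D$ anti-Hermitian operators with eigenvalues in $\{0,\pm i\}$. With the appropriate normalization, this covers the qubit pool \cite{Tang}, qubit excitations (QEs) \cite{Yordanov}, and fermionic excitations between spin-orbitals. The energy, its derivatives, and the pool gradients are then trigonometric polynomials of degree at most two in each parameter.

All operators are restricted to a subspace which contains $\ket{\psi_{\rm ref}}$ and is invariant under the pool. We let $\Lambda\ge1$ be a known number such that
\begin{equation}
\Big\|\sum_j z_j\hat A_j\Big\|\le\Lambda\|z\|\qquad\text{for all complex vectors }z,
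\label{eq:Lambda}
\end{equation}
where the sum runs over the ansatz. The choice $\Lambda=\sqrt L$ is always valid. For excitations there is a bound that does not involve $L$ or the number of orbitals (Appendix~\ref{ap:pools}).

\begin{lemma}
\label{lem:pools}
Consider $N_e$ electrons and an ansatz of single and double excitations, each of which moves electrons between two disjoint sets of spin-orbitals. Suppose that no pair of sets is used more than $m$ times. Then Eq.~\eqref{eq:Lambda} holds with $\Lambda=\sqrt{2m}\,N_e^2$ for QEs, and with $\Lambda=5\sqrt m\,N_e$ for fermionic excitations.
\end{lemma}

If $m$ is not capped in advance, its current value can be used throughout, since all of our bounds increase with $\Lambda$.

\subsubsection{Measurement Costs}

A \emph{shot} at $x$ returns a number in $[-\lambda,\lambda]$ with mean $E(x)$, where $\|\Ham\|\le\lambda$. For example, one may measure a Pauli string of the Hamiltonian drawn with probability proportional to the magnitude of its coefficient. Then $\lambda$ is the 1-norm of the coefficients and the outcome is $\pm\lambda$. We assume $\eta,\tau\le\lambda$.

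The optimizer of Ref.~\cite{Ramoa} ends each optimization by comparing a newly measured gradient with $\eta$. Suppose that this estimate has mean squared error at most $\eta^2$, and that each shot has variance at least $\sigma^2$. The coefficients of a parameter-shift rule have magnitudes adding up to at least one, so an entry measured with $S_j$ shots has variance at least $\sigma^2/S_j$. By the Cauchy--Schwarz inequality, $\eta^2\ge\sum_{j\le n}\sigma^2/S_j\ge n^2\sigma^2/\sum_jS_j$. A run of $L$ iterations thus takes at least
\begin{equation}
\sum_{n=1}^L\frac{n^2\sigma^2}{\eta^2}\ge\frac{\sigma^2L^3}{3\eta^2}
\label{eq:baseline}
\end{equation}
shots. This applies to any optimizer that tests convergence in this way, even one that is given the exact Hessian for free. In the example above $\sigma^2\ge\lambda^2-\|\Ham\|^2$. Our comparisons refer to the case $\sigma=\Theta(\lambda)$.

\subsection{Parameter-Shift Rules}

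Riesz's interpolation formula \cite{Zygmund} states that every trigonometric polynomial $f$ of degree at most $p$ satisfies
\begin{equation}
f'(\alpha)=p\sum_{k=1}^{2p}q_k(-1)^{k+1}f(\alpha+\alpha_k),\qquad
\alpha_k=\frac{(2k-1)\pi}{2p},\qquad q_k=\frac1{4p^2\sin^2(\alpha_k/2)}.
\label{eq:riesz}
\end{equation}
Taking $f(\alpha)=\sin p\alpha$ shows that the $q_k$ form a probability distribution. The formula is known in quantum computing as a general parameter-shift rule \cite{Wierichs}, and sampling one shift per shot is also an established technique \cite{Banchi}. Applying it twice with $p=2$ gives $|\partial_i\partial_jE|\le4\|\Ham\|$. Hence we may fix a number $\beta\le4\lambda L$ which bounds the norm of the Hessian everywhere.

We call a \emph{probe} for a vector-valued function $\varphi$ an experiment which can be run at any real $x$, has mean $\varphi(x)$, and has all entries in $[-b,b]$. We use two kinds. For $\varphi=\partial_jE$, drawing $k$ in Eq.~\eqref{eq:riesz} with $p=2$ gives a one-shot probe with $b=2\lambda$. For the vector of pool gradients, we allow any probe, and denote by $G$ its number of shots and by $b_{\rm p}$ its bound. Treating each operator separately gives $G=D$ and $b_{\rm p}=2\lambda$. A grouping strategy such as that of Ref.~\cite{Anastasiou} may be used instead. From here on, $\varphi$ is one of these two kinds of function.

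\section{Gradient Recycling Algorithm for ADAPT-VQE}
\label{s:algorithm}

\subsection{Measuring the Change in a Gradient}

Suppose that we have an estimate of $\varphi(x)$ and move to $x'=x+s$. Subtracting probes at $x'$ and $x$ is wasteful, because the noise does not shrink with $s$. The following two rules probe points far from the step and multiply the outcome by a small \emph{weight} $w$. They use the same circuits as before, at different parameter values. If $s=0$, we set $w=0$ and take no samples.

\emph{Rule I.} Draw $u$ uniformly from $[0,1]$, draw $j$ with probability $|s_j|/\|s\|_1$, and draw $k$ as in Eq.~\eqref{eq:riesz} with $p=2$. Probe the point $x+us+\alpha_ke_j$, where $e_j$ is the $j$th unit vector. Multiply the outcome by $(-1)^{k+1}\operatorname{sgn}(s_j)\,w_{\rm I}$, where $w_{\rm I}=2\|s\|_1$.

\emph{Rule II.} This rule depends on an accuracy $\xi\le\lambda$ and an integer $K\ge1$. Set
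\begin{equation}
r=\max\{\|x\|,\|x'\|,1/\Lambda\},\quad a=\arcsin\frac{\|s\|}{2r},\quad
B=2\lambda e^{3+108h\Lambda^2r^2},\quad p=\Big\lceil\log_2\frac{6KB}{\xi}\Big\rceil.
\label{eq:ruleII}
\end{equation}
Draw $\alpha$ uniformly from $[-a,a]$, and draw $k$ as in Eq.~\eqref{eq:riesz} with this $p$. Probe the point
\begin{equation}
\frac{x+x'}2+r\sin(\alpha+\alpha_k)\,\frac{s}{\|s\|},
\end{equation}
and multiply the outcome by $(-1)^{k+1}w_{\rm II}$, where $w_{\rm II}=2ap$.

\begin{lemma}
\label{lem:rules}
The entries of a sample of either rule are bounded in magnitude by $wb$. Rule I has mean $\varphi(x')-\varphi(x)$. If $w_{\rm II}\le1$, the mean of Rule II differs from this by at most $\xi/(2K)$ in each entry. If $\|x\|,\|x'\|\le R$, then
\begin{equation}
w_{\rm II}\le\omega\|s\|,\qquad \omega=\bigO\big(\Lambda h(1+\Lambda R)+\Lambda\log(2K\lambda/\xi)\big).
\label{eq:omega}
\end{equation}
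\end{lemma}

The proof is in Appendix~\ref{ap:rules}. Rule I is simple and exact, but for a step spread over all parameters $w_{\rm I}^2$ can be as large as $4L\|s\|^2$. In Rule II, the number of parameters enters only through logarithms once $\Lambda$ and $R$ are given.

\subsection{Tracking a Gradient}

If each estimate were obtained from the previous one, the errors of all steps would accumulate. Algorithm~\ref{alg:tracker} avoids this with the binary-ancestor structure of Refs.~\cite{Dwork,Chan,Chen}. The estimate for query $t$ is built on the one for query $\pi(t)$, the integer obtained by clearing the lowest nonzero binary digit of $t$. Each estimate then contains only logarithmically many corrections.

\begin{algorithm}[t]
\KwIn{a probe for $\varphi$ with $d$ entries and bound $b$; accuracy $\xi$; failure probability $\delta$; horizon $T$}
\KwOut{an estimate $\hat\varphi_t$ of $\varphi(x_t)$ for each query}
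$K\gets\lfloor\log_2T\rfloor+1$; \quad $M\gets16b^2\xi^{-2}\ln[2dT(K+1)/\delta]$\;
\For{each query $x_t$, $t=0,\dots,T-1$}{
 \lIf{$t>0$}{$w_t\gets\min\{w_{\rm I},w_{\rm II}\}$ for the move from $x_{\pi(t)}$ to $x_t$}
 \eIf{$t=0$ or $Kw_t^2\ge1$}{
  $\hat\varphi_t\gets$ mean of $\lceil M\rceil$ probes at $x_t$\tcp*{Measure anew}
 }{
  $\hat\varphi_t\gets\hat\varphi_{\pi(t)}+{}$mean of $\lceil Kw_t^2M\rceil$ samples of the rule with weight $w_t$\tcp*{Recycle}
 }
}
\caption{Gradient tracker}
\label{alg:tracker}
\end{algorithm}

The cost depends on the 1-norm length and the quadratic variation of the sequence of queries,
\begin{equation}
P=\sum_t\|x_{t+1}-x_t\|_1,\qquad V=\max_{t_0<t_1<\cdots}\ \sum_i\|x_{t_{i+1}}-x_{t_i}\|^2 .
\label{eq:PV}
\end{equation}

\begin{proposition}
\label{prop:tracker}
Let each query depend arbitrarily on earlier outcomes. With probability at least $1-\delta$, every entry of every estimate of Algorithm~\ref{alg:tracker} has error at most $\xi$. No query uses more than $\lceil M\rceil$ probes. If all queries have norm at most $R$, the total number of probes is at most $T+M\Gamma$, where
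\begin{equation}
\Gamma=1+\min\{2K^{3/2}P,\ K^2\omega^2V\}.
\label{eq:Gamma}
\end{equation}
\end{proposition}

The proof is in Appendix~\ref{ap:tracker}. Since $M$ is the cost of one direct measurement at this accuracy and confidence, $\Gamma$ counts how many direct measurements the whole sequence is worth. The proposition makes no assumption about the optimizer. In particular, it can supply the gradients for BFGS with a recycled Hessian.

\subsection{Complete Protocol}

Algorithm~\ref{alg:adapt} keeps one tracker for the pool and one for each parameter. None of them is ever reset. We use plain gradient steps, because the number of steps affects the leading cost only logarithmically.

\begin{algorithm}[t]
\KwIn{$\ket{\psi_{\rm ref}}$, pool, $\Ham$; hyperparameters $L,\eta,\tau,\delta$; bounds $\lambda,\beta,\Lambda$}
\KwOut{an ansatz and its optimized parameters}
$T\gets L+\lceil25\beta\lambda/(2\eta^2)\rceil$; \quad $x\gets\{\}$\;
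Start a pool tracker with accuracy $\tau/4$, failure probability $\delta/2$, horizon $L$\;
\For{$n=1,\dots,L$}{
 Query the pool tracker at $x$\;
 \lIf{all estimates have magnitude at most $3\tau/4$}{\Return the ansatz and $x$}
 Append the operator with the estimate of largest magnitude, and set $x\gets\{x,0\}$\;
 Start a tracker for $\partial_nE$ with accuracy $\eta/(5\sqrt L)$, failure probability $\delta/(2L)$, horizon $T$\;
 $\hat g\gets$ estimates of trackers $1,\dots,n$ at $x$\;
 \While{$\|\hat g\|>4\eta/5$}{
  $x\gets x-\hat g/\beta$\;
  $\hat g\gets$ estimates of trackers $1,\dots,n$ at $x$ (abort if a horizon is exceeded)\;
 }
}
\Return the ansatz and $x$\;
\caption{ADAPT-VQE with gradient recycling}
\label{alg:adapt}
\end{algorithm}

\section{Results}
\label{s:results}

We first bound the measurement costs for an arbitrary landscape, and then under a convexity condition. Section~\ref{ss:distance} proves the geometric fact behind the second bound, and Sec.~\ref{ss:optimal} shows that its dependence on $L$ cannot be improved.

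\subsection{Measurement Costs}

Let $x_0=0,x_1,\dots$ be the iterates of all optimizations, in order, and define $P$ and $V$ for this sequence. Define $\Gamma$ by Eq.~\eqref{eq:Gamma}, with $K=\lfloor\log_2T\rfloor+1$ and with $\omega$ evaluated at $R=\sqrt V$ and $\xi=\min\{\eta/(5\sqrt L),\tau/4\}$.

\begin{theorem}
\label{thm:general}
With probability at least $1-\delta$, Algorithm~\ref{alg:adapt} does not abort and the following statements hold.
\begin{enumerate}
\item[(a)] Every optimization ends with $\|\nabla E_n(x_n^*)\|\le\eta$. Every step satisfies, with $c=1/5$,
\begin{equation}
E(x_t)-E(x_{t+1})\ge c\,\max\{\|\nabla E_n(x_t)\|,\eta\}\,\|x_{t+1}-x_t\|.
\label{eq:descent}
\end{equation}
\item[(b)] The gradient magnitude of each selected operator is within $\tau/2$ of the largest in the pool. The run ends early only if all pool gradients have magnitude at most $\tau$.
\item[(c)] The total numbers of shots spent on optimization and on operator selection are
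\begin{equation}
S_{\rm opt}=\bigO\Big(\Gamma\,\frac{\lambda^2L^2}{\eta^2}\log\frac T\delta\Big),\qquad
S_{\rm sel}=\bigO\Big(GL+\Gamma\,\frac{Gb_{\rm p}^2}{\tau^2}\log\frac{DT}\delta\Big).
\end{equation}
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{ap:main}. The theorem holds for all pools of Sec.~\ref{s:background} and requires no convexity. It already gives $S_{\rm opt}=\tO\big((1+P)\lambda^2L^2/\eta^2\big)$, which is below Eq.~\eqref{eq:baseline} whenever the total 1-norm movement is much smaller than $L$.

To bound the movement in advance, we use the following condition. For every $n$, every iterate $x$ of the $n$th optimization, and every iterate $x'$ of that or an earlier optimization,
\begin{equation}
E_n(x')\ge E_n(x)+\nabla E_n(x)\cdot(x'-x)+\frac\mu2\|x'-x\|^2 .
\label{eq:convex}
\end{equation}
This holds if the eigenvalues of the Hessian are at least $\mu>0$ on the convex hull of the iterates. It places no restriction on the rest of the landscape, and the algorithm does not need to know $\mu$. Let $\Delta$ be the difference between the reference energy and the final energy, which is at most the correlation energy.

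\begin{theorem}
\label{thm:main}
On the event of Theorem~\ref{thm:general}, if Eq.~\eqref{eq:convex} holds and $\chi=\Lambda^2\Delta/\mu$, then
\begin{equation}
S_{\rm opt}=\tO\Big((1+\chi)^2\frac{\lambda^2L^2}{\eta^2}\Big),\qquad
S_{\rm sel}=\tO\Big(GL+(1+\chi)^2\frac{Gb_{\rm p}^2}{\tau^2}\Big).
\end{equation}
\end{theorem}

\begin{proof}
Lemma~\ref{lem:variation} below with $c=1/5$ gives $V\le186\Delta/\mu$. By Eq.~\eqref{eq:omega} with $R=\sqrt V$, we have $\omega^2V=\tO\big(\Lambda^2V(1+\Lambda^2V)\big)$. Hence $\Gamma=\tO\big((1+\chi)^2\big)$, and Theorem~\ref{thm:general}(c) applies.
\end{proof}

\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{lcc}
 & Optimization & Operator selection\\
\hline
Remeasuring, with or without Hessian recycling \cite{Ramoa} & $\ge\sigma^2L^3/(3\eta^2)$ & $\tO(LGb_{\rm p}^2/\tau^2)$\\
Gradient recycling, fixed $\chi$ (Theorem~\ref{thm:main}) & $\tO(\lambda^2L^2/\eta^2)$ & $\tO(GL+Gb_{\rm p}^2/\tau^2)$\\
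Any black-box method, worst case (Theorem~\ref{thm:lower}) & $\ge\lambda^2L^2/(600\eta^2)$ & ---
\end{tabular}
\end{ruledtabular}
\caption{Total number of shots for a run of $L$ iterations.}
\label{tab:costs}
\end{table}

Table~\ref{tab:costs} compares these costs. They can also be expressed in the unit of Ref.~\cite{Ramoa}, a function evaluation with a fixed number of shots. The last iteration requires this number to be of order $\lambda^2L/\eta^2$. Hessian recycling uses at least $\sum_n2n>L^2$ such evaluations, whereas at fixed $\chi$ our total number of shots is equivalent to $\tO(L)$ of them.

By Lemma~\ref{lem:pools}, we may take $\chi=25mN_e^2\Delta/\mu$ for fermionic excitations and $\chi=2mN_e^4\Delta/\mu$ for QEs. The guaranteed saving is a factor of $L/(1+\chi)^2$, up to logarithms. It is therefore relevant to long ans\"atze, such as those which arise when the basis set is enlarged for a given molecule. The saving in operator selection comes on top of any grouping strategy, which enters only through $G$ and $b_{\rm p}$.

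\subsection{Distance Traveled by the Optimizer}
\label{ss:distance}

For a quadratic energy and exact minimization, the displacements $x_n^*-x_{n-1}^*$ are mutually orthogonal with respect to the Hessian. Their squared lengths then add up over any range of iterations, to a total fixed by the energy gained. The next lemma extends this to nonquadratic energies, inexact minimization, and intermediate iterates. Its first step is the standard length estimate for descent methods \cite{Absil}.

\begin{lemma}
\label{lem:variation}
Suppose that the iterates satisfy Eqs.~\eqref{eq:descent} and \eqref{eq:convex} for some $c,\mu>0$, and that $\|\nabla E_n(x_n^*)\|\le\eta$ for all $n\ge1$. Then $V\le6(1+c^{-1}+c^{-2})\Delta/\mu$.
\end{lemma}

\begin{proof}
Within optimization $n$, let $\varepsilon_t=E(x_t)-E(x_n^*)\ge0$. Equation~\eqref{eq:convex} with $x=x_t$ and $x'=x_n^*$ gives $\varepsilon_t\le\|\nabla E_n(x_t)\|^2/(2\mu)$. Together with Eq.~\eqref{eq:descent}, every nonzero step satisfies
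\begin{equation}
\sqrt{\varepsilon_t}-\sqrt{\varepsilon_{t+1}}\ge\frac{\varepsilon_t-\varepsilon_{t+1}}{2\sqrt{\varepsilon_t}}\ge c\sqrt{\mu/2}\;\|x_{t+1}-x_t\|.
\end{equation}
Summing over $t$, the Euclidean length $\ell_n$ of this optimization obeys $\ell_n^2\le2[E(x_{n-1}^*)-E(x_n^*)]/(c^2\mu)$. Thus $\sum_n\ell_n^2\le2\Delta/(c^2\mu)$.

Next, take $k<n$, and let $\ell=\|x_k^*-x_n^*\|$ and $\varepsilon=E(x_k^*)-E(x_n^*)$. Equation~\eqref{eq:convex} with $x=x_n^*$ and $x'=x_k^*$ gives $\mu\ell^2/2\le\varepsilon+\eta\ell$. Summing Eq.~\eqref{eq:descent} over the steps between these points gives $\varepsilon\ge c\eta\ell$. Therefore
\begin{equation}
\|x_k^*-x_n^*\|^2\le2(1+c^{-1})\,[E(x_k^*)-E(x_n^*)]/\mu.
\label{eq:pythagoras}
\end{equation}

Finally, consider any partition in Eq.~\eqref{eq:PV}. Cut each interval at the first and last of the points $x_n^*$ that it contains, if any. This produces at most three pieces, and the squared displacement of the interval is at most three times the sum over its pieces. The pieces inside optimization $n$ do not overlap, so they contribute at most $\ell_n^2$. The remaining pieces join two optimized points. They do not overlap either, so by Eq.~\eqref{eq:pythagoras} they contribute at most $2(1+c^{-1})\Delta/\mu$. Adding the two contributions proves the claim.
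\end{proof}

Condition~\eqref{eq:convex} can be verified in advance at weak coupling. The required coupling strength depends on $L$ only logarithmically (Appendix~\ref{ap:weak}).

\begin{proposition}
\label{prop:weak}
There is an absolute constant $c_0>0$ with the following property. Suppose that the final ansatz satisfies $\nabla^2E(0)\succeq2\mu I$ and $\|\nabla E(0)\|\le c_0\mu^2/(\|\Ham\|\Lambda^3h^{3/2})$. Then, on the event of Theorem~\ref{thm:general}, Eq.~\eqref{eq:convex} holds and $\chi\le1$.
\end{proposition}

\subsection{Optimality}
\label{ss:optimal}

Our bound on $S_{\rm opt}$ does not depend on how the operators are chosen. It thus applies equally when their order is prescribed, as in layerwise training \cite{Skolik}. In that setting, we can show that the last optimization alone requires as many shots as our entire run, up to logarithms. The argument adapts the hypercube method of Refs.~\cite{Shamir,Harrow} (Appendix~\ref{ap:lower}).

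\begin{theorem}
\label{thm:lower}
For every $L$ and $\eta\le\lambda/16$, there are an ansatz of $L$ single excitations with $\Lambda=1$ and a family of Hamiltonians with the following property. Let an algorithm access the Hamiltonian only through at most $S$ shots, taken at adaptively chosen parameters, with outcomes $\pm\lambda$. Suppose that for every member of the family it returns, with probability at least $3/4$, a point with $E(x)\le E(0)$ and $\|\nabla E(x)\|\le\eta$. Then
\begin{equation}
S\ge\frac{\lambda^2L^2}{600\,\eta^2}.
\end{equation}
If in addition $\eta\le c_0\lambda/(32h^{3/2})$, every member satisfies the hypotheses of Proposition~\ref{prop:weak} and has $\sigma^2\ge7\lambda^2/16$.
\end{theorem}

For this family, with $\eta$ in the latter range, the three optimization costs in Table~\ref{tab:costs} hold with no further assumptions. Gradient recycling is then optimal up to logarithms, while Hessian recycling exceeds the optimum by a factor of at least order $L$.

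\section{Conclusion}
\label{s:conclusion}

We have shown that the gradient, like the parameters and the Hessian, can be carried across the iterations of an adaptive variational algorithm. The number of shots is then governed by how far the parameters move. On strongly convex trajectories with bounded $\chi$, this lowers the cost of all optimizations from cubic to nearly quadratic in the length of the ansatz, which is optimal in the black-box model. The same construction applies to operator selection, and its guarantees include shot noise.

Several limitations remain. We have performed no simulations, and the constants in Rule II are large, so we claim no advantage for the 12- and 14-qubit systems of Ref.~\cite{Ramoa}. At those sizes, Rule I is the natural one to test. Nearly redundant operators make $\mu$ small, and Eq.~\eqref{eq:convex} may fail for strongly correlated systems. For the qubit pool we have no general bound on $\Lambda$ better than $\sqrt L$. In these cases Theorem~\ref{thm:general} still applies, but the saving depends on the actual trajectory.

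We have also counted only shots. The protocol uses many parameter settings and short steps, which may matter on devices with high latency. Quasi-Newton steps with a recycled Hessian are a natural way to reduce the number of rounds. We leave this combination, the effects of gate errors and drift, and the optimal dependence on $\chi$ to future work.

\appendix

\section{Bounds for Excitation Pools}
\label{ap:pools}

\begin{proof}[Proof of Lemma~\ref{lem:pools}]
Up to a sign, each generator is $\hat T_{JI}-\hat T_{IJ}$. Here $\hat T_{JI}$ moves electrons from the set $I$ to the set $J$, with $|I|=|J|\in\{1,2\}$, and has entries $0,\pm1$ in the occupation basis. Let $u,v$ be normalized $N_e$-electron states. Let $a_J^2$ be the probability that all of $J$ is occupied in $u$, and define $b_I^2$ likewise for $v$. Summing over the sets $S$ of spectator electrons,
\begin{equation}
|\mel{u}{\hat T_{JI}}{v}|\le\sum_S|u_{S\cup J}|\,|v_{S\cup I}|\le a_Jb_I,\qquad
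\sum_{|J|=k}a_J^2=\sum_{|I|=k}b_I^2=\binom{N_e}k .
\end{equation}
Consequently,
\begin{equation}
\sum_j|\mel{u}{\hat A_j}{v}|^2\le2m\sum_{(I,J)}|\mel{u}{\hat T_{JI}}{v}|^2\le2m\Big[N_e^2+\tbinom{N_e}2^2\Big]\le2mN_e^4,
\label{eq:poolsum}
\end{equation}
where $(I,J)$ runs over ordered pairs. The Cauchy--Schwarz inequality gives the first claim.

For fermionic excitations we use Theorem 1 of Christiansen \cite{Christiansen}: every normalized $N_e$-fermion state satisfies $\sum_{pqrs}|\ev{a_p^\dagger a_q^\dagger a_sa_r}{u}|^2\le5N_e^2$. Each ordered pair of two-element sets appears four times in this sum. The one-body density matrix has eigenvalues in $[0,1]$ and trace $N_e$, so its squared Frobenius norm is at most $N_e$. For $u=v$, the first inequality in Eq.~\eqref{eq:poolsum} therefore gives
\begin{equation}
\sum_j|\ev{\hat A_j}{u}|^2\le2m\big(N_e+\tfrac54N_e^2\big)\le\tfrac92mN_e^2 .
\end{equation}
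The norm of an operator is at most twice its numerical radius, and $2\sqrt{9/2}<5$.
\end{proof}

\section{Shift Rules for Differences}
\label{ap:rules}

\subsection{The Ansatz at Complex Parameters}

The obvious bound $\|U(z)\|\le e^{\|z\|_1}$ is too weak for our purposes. We replace it with a Euclidean one by a halving argument, in the spirit of the estimates for ordered products in Ref.~\cite{Christ}.

\begin{lemma}
\label{lem:growth}
For every complex $z$, we have $\|U(z)\|\le\exp(1+6h\Lambda^2\|z\|^2)$. The same bound holds for $U(z)^{-1}$.
\end{lemma}

\begin{proof}
For an interval $I$ of indices, let $U_I$ be the corresponding part of the product. Define
\begin{equation}
\nu_I=\Lambda^2\sum_{j\in I}|z_j|^2,\qquad Z_I=\sum_{j\in I}z_j\hat A_j,\qquad R_I=U_I-1-Z_I,
\end{equation}
so that $\|Z_I\|\le\sqrt{\nu_I}$. Call $I$ \emph{light} if $\nu_I\le1/(4h^2)$. We claim that a light interval with at most $2^k$ indices, where $k\le h-1$, satisfies
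\begin{equation}
\|R_I\|\le(2k+1)\nu_I,\qquad\|U_I-1\|\le2\sqrt{\nu_I}.
\end{equation}
The second inequality follows from the first because $(2k+1)\sqrt{\nu_I}\le1$. For $k=0$, we have $\|R_I\|\le e^{|z_j|}-1-|z_j|\le|z_j|^2\le\nu_I$. For $k\ge1$, split $I$ into consecutive intervals $I_1,I_2$ with at most $2^{k-1}$ indices each. Both are light, and
\begin{equation}
R_I=R_{I_1}+R_{I_2}+(U_{I_2}-1)(U_{I_1}-1).
\end{equation}
By induction, $\|R_I\|\le(2k-1)\nu_I+4\sqrt{\nu_{I_1}\nu_{I_2}}\le(2k+1)\nu_I$. This proves the claim. In particular, every light interval has $\|U_I\|\le1+1/h\le e^{1/h}$.

Now let $\nu=\Lambda^2\|z\|^2$. Scan the indices in order, taking alternately a maximal light interval, possibly empty, and one single index. Let $J$ be the number of single indices taken. Each of them, joined to the interval before it, forms an interval that is not light. Hence $J\le4h^2\nu$. The light intervals contribute at most $e^{(J+1)/h}\le e^{1+4h\nu}$ to the norm of the product. The single indices contribute at most $e^{\sqrt J\|z\|}\le e^{2h\nu}$. Multiplying proves the bound. The inverse is a product of the same form, in reverse order and with $z$ replaced by $-z$.
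\end{proof}

The energy extends to the entire function $E(z)=\ev{U(z)^{-1}\Ham U(z)}{\psi_{\rm ref}}$, and the pool gradients extend in the same way. A derivative with respect to $z_j$ inserts $\pm\hat A_j$ into one of the two products. We apply Lemma~\ref{lem:growth} on each side of the insertion, which costs one extra factor of $e$. Using also $\|[\Ham,\hat A]\|\le2\lambda$, we obtain, for every entry of $\varphi$,
\begin{equation}
|E(z)|\le\|\Ham\|\,e^{2+12h\Lambda^2\|z\|^2},\qquad|\varphi(z)|\le2\lambda\,e^{3+12h\Lambda^2\|z\|^2}.
\label{eq:entire}
\end{equation}

\subsection{Proof of Lemma~\ref{lem:rules}}

The bound on the samples is immediate. For Rule I, write $\varphi(x')-\varphi(x)=\int_0^1\sum_js_j\,\partial_j\varphi(x+us)\,du$ and apply Eq.~\eqref{eq:riesz} with $p=2$ to each derivative.

For Rule II, fix an entry of $\varphi$ and let $F(\zeta)=\varphi\big((x+x')/2+\zeta s/\|s\|\big)$. For complex $|\zeta|\le2r$, the argument has norm at most $3r$, so $|F(\zeta)|\le B$ by Eq.~\eqref{eq:entire}. Let $F_p$ be the Taylor polynomial of $F$ of degree $p$. Cauchy's estimates give
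\begin{equation}
|F(\zeta)-F_p(\zeta)|\le B\sum_{k>p}2^{-k}=B2^{-p}\qquad\text{for }|\zeta|\le r .
\end{equation}
The function $\alpha\mapsto F_p(r\sin\alpha)$ is a trigonometric polynomial of degree at most $p$. Integrating Eq.~\eqref{eq:riesz} over $[-a,a]$ and using $r\sin a=\|s\|/2$, we find
\begin{equation}
F_p(\|s\|/2)-F_p(-\|s\|/2)=2ap\;\Ex\big[(-1)^{k+1}F_p\big(r\sin(\alpha+\alpha_k)\big)\big].
\end{equation}
With $F$ in place of $F_p$, the left side is $\varphi(x')-\varphi(x)$ and the right side is the mean of Rule II. All arguments lie in $[-r,r]$. The bias is therefore at most $(2+w_{\rm II})B2^{-p}$, which is at most $\xi/(2K)$ when $w_{\rm II}\le1$.

Finally, $\arcsin u\le\pi u/2$ gives $w_{\rm II}\le\pi p\|s\|/(2r)$. We have $p=\bigO\big(h\Lambda^2r^2+\log(2K\lambda/\xi)\big)$ and $1/\Lambda\le r\le R+1/\Lambda$. Equation~\eqref{eq:omega} follows. \qed

\section{Accuracy and Cost of the Tracker}
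\label{ap:tracker}

\begin{proof}[Proof of Proposition~\ref{prop:tracker}]
Fix an entry of $\varphi$. Let $N_t$ be the batch mean at query $t$ minus its expectation conditional on everything before the batch. Set $N_t=0$ if the query is never made or takes no samples. The type and size of a batch are determined before it is drawn. By Hoeffding's lemma, a variable $Y$ with values in $[-y,y]$ satisfies $\Ex e^{\kappa(Y-\Ex Y)}\le e^{\kappa^2y^2/2}$. Thus, conditionally on the past, $\Ex e^{\kappa N_t}$ is at most $e^{\kappa^2b^2/(2M)}$ for a direct measurement, and at most $e^{\kappa^2b^2/(2KM)}$ for a correction.

Fix $t$, and let $0=t_0<\dots<t_l=t$ be its ancestors under $\pi$. This list is deterministic and $l\le K$. For $0\le i\le l$, define
\begin{equation}
X_i=\mathbf 1[t_i\text{ is direct}]\,N_{t_i}+\sum_{i'>i}\mathbf 1[t_{i'}\text{ is a correction}]\,N_{t_{i'}}.
\end{equation}
Conditioning on the batches in turn gives $\Ex e^{\kappa X_i}\le e^{\kappa^2b^2/M}$ for all real $\kappa$. The Chernoff bound then yields
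\begin{equation}
\Pr(|X_i|>\xi/2)\le2e^{-M\xi^2/(16b^2)}=\frac{\delta}{dT(K+1)}.
\end{equation}
By a union bound over entries, $t$ and $i$, none of these events occurs with probability at least $1-\delta$. The error of $\hat\varphi_t$ equals $X_i$, where $t_i$ is the last directly measured ancestor, plus at most $K$ biases. Corrections are used only when their weight is below one, so Lemma~\ref{lem:rules} bounds the total bias by $\xi/2$. This proves the accuracy statement.

Query $t\ge1$ uses $\lceil M\min\{1,Kw_t^2\}\rceil$ probes. Group the queries by the position of their lowest nonzero binary digit. There are at most $K$ groups, and within a group the intervals $[\pi(t),t]$ do not overlap. Each group therefore satisfies $\sum w_t\le2P$ and $\sum w_t^2\le\omega^2V$. Since $\min\{1,Kw_t^2\}$ is at most both $\sqrt K\,w_t$ and $Kw_t^2$, summing over the groups gives Eq.~\eqref{eq:Gamma}. Rounding adds at most $T$ probes.
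\end{proof}

\section{Guarantees for the Complete Protocol}
\label{ap:main}

\subsection{Proof of Theorem~\ref{thm:general}}

Apply Proposition~\ref{prop:tracker} to each tracker, conditionally on the history at its creation. With probability at least $1-\delta$, all estimates are accurate. We work on this event, on which $\|\hat g-\nabla E_n\|\le\eta/5$ at every query. The stopping test then implies $\|\nabla E_n(x_n^*)\|\le\eta$. Part (b) follows from the accuracy $\tau/4$ of the pool tracker.

A step is taken only when $\|\hat g\|>4\eta/5$. In that case $\|\hat g-\nabla E_n\|\le\|\hat g\|/4$, and so
\begin{equation}
E(x_t)-E(x_{t+1})\ge\frac{\nabla E_n(x_t)\cdot\hat g}{\beta}-\frac{\|\hat g\|^2}{2\beta}\ge\frac{\|\hat g\|^2}{4\beta}=\frac{\|\hat g\|}4\|x_{t+1}-x_t\|.
\end{equation}
Because $\|\hat g\|\ge\frac45\max\{\|\nabla E_n(x_t)\|,\eta\}$, this proves Eq.~\eqref{eq:descent}. Each step lowers the energy by at least $4\eta^2/(25\beta)$, and the energy lies in $[-\lambda,\lambda]$. There are thus at most $25\beta\lambda/(2\eta^2)$ steps. A parameter tracker is queried at most once per step and once more per iteration, so no horizon is exceeded.

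The queries of each tracker form a subsequence of the iterates, possibly with repetitions. Their length and variation are at most $P$ and $V$, and their norms are at most $\sqrt V$ because $x_0=0$. Each parameter tracker has
\begin{equation}
M=1600\,\frac{\lambda^2L}{\eta^2}\ln\frac{4LT(K+1)}{\delta},
\end{equation}
and $S_{\rm opt}\le L(T+M\Gamma)$. Since $\beta\le4\lambda L$, we have $LT=\bigO(\lambda^2L^2/\eta^2)$, which gives the first bound in (c). The pool tracker has horizon $L$, has $M=\bigO\big(b_{\rm p}^2\tau^{-2}\log(DT/\delta)\big)$, and uses $G$ shots per probe. This gives the second bound. \qed

\subsection{Proof of Proposition~\ref{prop:weak}}
\label{ap:weak}

Let $q=1/(\Lambda\sqrt h)\le1$. By Eq.~\eqref{eq:entire}, $|E(z)|\le e^{14}\|\Ham\|$ for $\|z\|\le q$. Take a real $x$ with $\|x\|\le q/2$ and real unit vectors $u,u'$. Cauchy's estimate on a polydisc of radius $q/4$ gives $|\partial_u^2\partial_{u'}E(x)|\le128e^{14}\|\Ham\|/q^3$. Set
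\begin{equation}
\rho=\frac{\mu q^3}{128e^{14}\|\Ham\|},\qquad c_0=\frac1{768e^{14}} .
\end{equation}
Since $2\mu\le\partial_1^2E(0)\le4\|\Ham\|$, we have $\rho\le q/2$. It follows that $\nabla^2E\succeq\mu I$ on the ball $\|x\|\le\rho$. The hypothesis on $g_0=\|\nabla E(0)\|$ reads $g_0\le\mu\rho/6$.

On this ball, $E(x)\ge E(0)-g_0\|x\|+\mu\|x\|^2/2$. Every iterate has $E(x)\le E(0)$, so an iterate in the ball satisfies $\|x\|\le2g_0/\mu$. The step from it has length
\begin{equation}
\frac{\|\hat g\|}\beta\le\frac{4\|\nabla E(x)\|}{3\beta}\le\frac43\Big(\frac{g_0}\beta+\|x\|\Big)\le\frac{4g_0}\mu,
\end{equation}
where we used $\beta\ge\mu$. The next iterate thus has norm at most $6g_0/\mu\le\rho$. By induction all iterates lie in the ball, and Eq.~\eqref{eq:convex} holds. Finally, $\Delta\le g_0^2/(2\mu)$, so $\chi\le\Lambda^2\rho^2/72\le1$. \qed

\section{Lower Bound}
\label{ap:lower}

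\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Consider one electron in orbitals $0,\dots,L$, with reference state $\ket0$ and generators $\hat A_j=\ketbra j0-\ketbra0j$. Then $\|\sum_jz_j\hat A_j\|=\|z\|$, so $\Lambda=1$. For $v\in\{\pm1\}^L$ and $\gamma=4\eta/\sqrt L$, let
\begin{equation}
\Ham_v=\frac\lambda2\big(1-\ketbra00\big)+\gamma\sum_{j=1}^Lv_j\big(\ketbra0j+\ketbra j0\big).
\end{equation}
Since $\gamma\sqrt L\le\lambda/4$, we have $\|\Ham_v\|\le3\lambda/4$. The amplitudes of the ansatz are $\psi_0=\prod_i\cos\theta_i$ and $\psi_j=\sin\theta_j\prod_{i<j}\cos\theta_i$, and
\begin{equation}
E(x)=\frac\lambda2(1-\psi_0^2)+2\gamma\psi_0\sum_jv_j\psi_j .
\label{eq:hardenergy}
\end{equation}

We first show that a successful output reveals most of $v$. The condition $E(x)\le E(0)=0$ implies $1-\psi_0^2\le|\psi_0|\sqrt{1-\psi_0^2}$, and hence $\psi_0^2\ge1/2$. The parameters are hyperspherical coordinates. The vectors $\partial_j\psi$ are therefore mutually orthogonal, have norms $\prod_{i<j}|\cos\theta_i|\ge|\psi_0|$, and span the tangent space of the unit sphere. The residual $y=(\Ham_v-E)\psi$ lies in this space and $\partial_jE=2\,\partial_j\psi\cdot y$, so $\|\nabla E\|\ge2|\psi_0|\,\|y\|$.

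For $j\ge1$, we have $y_j=(\lambda/2-E)\psi_j+\gamma v_j\psi_0$. Guess that $v_j=-\operatorname{sgn}(\psi_0\psi_j)$, breaking ties arbitrarily. If the guess is wrong, the two terms do not have opposite signs, and $|y_j|\ge\gamma|\psi_0|$. With $W$ wrong guesses, $\eta^2\ge4\psi_0^4\gamma^2W\ge\gamma^2W$, so $W\le L/16$. Including the failure probability, the expected fraction of wrong guesses is at most $1/16+1/4=5/16$.

Now draw $v$ uniformly. Let $Q_v$ be the distribution of the record of the algorithm, and let $v^j$ be $v$ with its $j$th sign flipped. Guess $j$ is wrong with probability at least $\frac12\big[1-\Ex_v\mathrm{TV}(Q_v,Q_{v^j})\big]$, where TV is the total variation distance. The average of this distance over $v$ and $j$ is therefore at least $3/8$. By the inequalities of Pinsker and Jensen, the average relative entropy $\mathrm{KL}(Q_v\|Q_{v^j})$ is at least $9/32$.

For two $\pm\lambda$ variables with means $E$ and $E'$, the relative entropy is at most the chi-squared divergence $(E-E')^2/(\lambda^2-E'^2)$. Here this is at most $16(E-E')^2/(7\lambda^2)$. Flipping $v_j$ changes the energy by $4\gamma|\psi_0\psi_j|$, and at every parameter value $\sum_j16\gamma^2\psi_0^2\psi_j^2\le4\gamma^2$. The chain rule for relative entropy then gives
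\begin{equation}
\frac{9L}{32}\le\Ex_v\sum_j\mathrm{KL}(Q_v\|Q_{v^j})\le\frac{64\,S\gamma^2}{7\lambda^2}.
\end{equation}
Hence $S\ge63\lambda^2L^2/(32768\,\eta^2)\ge\lambda^2L^2/(600\,\eta^2)$.

For the last statement, the second term of Eq.~\eqref{eq:hardenergy} is odd in $x$, so $\nabla^2E(0)=\lambda I$. Moreover, $\|\nabla E(0)\|=2\gamma\sqrt L=8\eta$. The hypotheses of Proposition~\ref{prop:weak} thus hold with $\mu=\lambda/2$ when $\eta\le c_0\lambda/(32h^{3/2})$. The variance of a shot is $\lambda^2-E^2\ge7\lambda^2/16$.
\end{proof}

\end{document}
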